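# Lepton flavor conservation and small electric dipole moments in the 331 model

Claude

*Autonomous unpublished manuscript*

## Abstract

The dilepton gauge bosons of the minimal 331 model generically mediate lepton flavor violation and induce large lepton electric dipole moments (EDMs). Liu and Ng removed both effects with a discrete symmetry, but estimated that the Higgs sector leaves $d_e\sim10^{-27}\,e$ cm, a value that is now excluded. We classify the symmetries that enforce their mechanism. Three of the resulting Higgs potentials, including theirs, cannot violate CP either explicitly or spontaneously. In these models the lepton family parities are exact, and lepton EDMs arise only through quark loops. We show that a single class of diagrams contributes at two loops and evaluate it. The term of order $m_t^2$ cancels, leaving one proportional to $m_b^2$ and to a phase invariant that cannot exceed $0.021$. For arbitrary quark phases and a charged Higgs mass of 1 TeV, the two-loop moment obeys $|d_e|\le2.7\times10^{-33}\,e$ cm times an explicit factor of Higgs parameters. This bound is optimal.

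## I. Introduction

The Standard Model (SM) conserves each lepton family number and predicts lepton EDMs far below the reach of experiment. Both properties are accidents of its field content, and most extensions lose them. The 331 model [1,2], which relates the number of families to anomaly cancellation in $SU(3)_L\times U(1)_X$, is an example. It places each charged lepton in a multiplet with its antiparticle, and the two are connected by dilepton gauge bosons.

Liu and Ng [3] showed that the dilepton couplings involve a new mixing matrix, which leads to $\mu\to3e$, $\mu\to e\gamma$ and one-loop EDMs. They traced this matrix to an antisymmetric Yukawa coupling $h_a$ and proposed to forbid that coupling by a discrete symmetry. They expected CP violation to remain in the Higgs sector, and estimated $d_e\sim10^{-27}\,e$ cm for scalars near 100 GeV. The present limit is [4]

$$|d_e|<4.1\times10^{-30}\,e\ {\rm cm}. \tag{1.1}$$

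The mechanism would therefore seem to need an additional small phase.

Later work supported this expectation. Spontaneous CP violation was found to be possible with the minimal Higgs content of three triplets and a sextet [5], and EDMs have been used to bound Higgs phases in several versions of the model [6,7]. For models with only three triplets, whose potential can be made real, Fan and Yagyu [8] studied the EDMs induced by quark phases in the two-doublet limit. They observed that neutral Higgs exchange does not contribute, and computed the charged Higgs terms, including those of Barr–Zee type [9]. A similar observation was made for a related two-doublet model in Ref. [10], where the dominant charged Higgs Barr–Zee term was argued to conserve CP.

In this paper we show that no small phase is needed. The symmetry that removes lepton flavor violation also removes all CP violation from the Higgs sector, so the estimate of Ref. [3] does not apply to the model proposed there. We determine exactly which symmetries have this property. One of them is softly broken and allows the extra doublets to be heavy.

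We then compute the EDM that remains. The relevant diagram is known [8,11–13]. What is new, to our knowledge, is the classification, the proof that no other two-loop diagram contributes in the full theory with dileptons and exotic quarks, and the reduction of this diagram to a closed form with an optimal bound.

Section II fixes our notation. Section III classifies the symmetries and their Higgs potentials, and Section IV treats the EDMs. We conclude in Section V. The loop integrals are evaluated in an appendix.

## II. A review of the 331 model

### A. fermion representations

We use the conventions of Ref. [3] and label multiplets by their $SU(3)_L$ representation and $X$ charge. The left-handed fermions are

$$\psi_i=(\ell^-_i,-\nu_i,\ell^+_i)\sim{\bf3}^*_0,\qquad Q_{1,2}=(u,d,\chi)_{1,2}\sim{\bf3}_{-1/3},\qquad Q_3=(d,-u,\chi)_3\sim{\bf3}^*_{2/3}. \tag{2.1}$$

Right-handed quarks are singlets. The exotic quarks $\chi_{1,2}$ have electric charge $-4/3$, and $\chi_3$ has charge $5/3$.

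### B. Higgs fields

The scalars are $\Phi\sim{\bf3}_1$, $\phi\sim{\bf3}_0$, $\phi'\sim{\bf3}_{-1}$ and $H\sim{\bf6}_0$. They contain three SM doublets $\Phi_k=(\phi_k^+,\phi_k^0)$. The upper two components of $\phi$, $\phi'$ and $\sqrt2H_{\alpha3}$ are $\Phi_1$, $\widetilde\Phi_2$ and $\widetilde\Phi_3$, where $\widetilde\Phi_k=i\tau^2\Phi_k^*$.

As in Ref. [3], total lepton number $L$ is conserved by the Lagrangian and by the vacuum. The nonzero vacuum expectation values (VEVs) are

$$\langle\Phi\rangle=\frac{(0,0,u)}{\sqrt2},\qquad \langle\phi\rangle=\frac{(0,v_1,0)}{\sqrt2},\qquad \langle\phi'\rangle=\frac{(v_2,0,0)}{\sqrt2},\qquad \langle H_{13}\rangle=\frac{v_3}{2}, \tag{2.2}$$

with $v^2=\sum_k|v_k|^2=(246\ {\rm GeV})^2$. The most general $L$-conserving potential is [3]

$$V=V_0+\left[\alpha_1\Phi\phi\phi'+\alpha_2\Phi^TH^\dagger\phi'+b_1\Phi^\dagger H\Phi\phi+b_2\phi'^\dagger H\phi'\phi+c_1\phi\phi HH+{\rm h.c.}\right], \tag{2.3}$$

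where $\epsilon$ tensors are understood. Every term of $V_0$ is self-conjugate, CP even, and invariant under separate rephasings of the four multiplets. One such term, needed below, is $d_4\,\phi^\dagger HH^\dagger\phi$.

### C. Yukawa couplings

The lepton couplings are

$$-{\cal L}=\frac1{\sqrt2}\overline\psi h_s\psi^cH^*-\frac12\overline\psi h_a\psi^c\phi+{\rm h.c.}, \tag{2.4}$$

with $h_s$ symmetric and $h_a$ antisymmetric. By a family rotation we take $h_s$ real and diagonal. The quark couplings are

$$-{\cal L}=\overline Q_{1,2}\left(y_d\phi\,d_R+y_u\phi'u_R+y_\chi\Phi\chi_{1,2R}\right)+\overline Q_3\left(y_u'\phi^*u_R+y_d'\phi'^*d_R+y_\chi'\Phi^*\chi_{3R}\right)+{\rm h.c.} \tag{2.5}$$

We allow them to be arbitrary and complex.

Two properties of (2.5) will be used. The first is its Peccei–Quinn invariance [14]. Rephasing the triplets by $\theta_\Phi$, $\theta_\phi$ and $\theta_{\phi'}$ is compensated by rephasing

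$$(d_R,\ u_R,\ \chi_{1,2R},\ Q_3,\ \chi_{3R})\quad{\rm by}\quad(-\theta_\phi,\ -\theta_{\phi'},\ -\theta_\Phi,\ -\theta_\phi-\theta_{\phi'},\ \theta_\Phi-\theta_\phi-\theta_{\phi'}). \tag{2.6}$$

Any rephasing of $H$ can likewise be absorbed by $\psi$ when $h_a=0$.

The second property concerns flavor. Let $|f\rangle\in\mathbb C^3$ give the family composition of the left-handed mass eigenstate $f$, and let $P={\rm diag}(0,0,1)$. Each Yukawa matrix in (2.5) is the projection of a mass matrix by $P$ or by $1-P$, divided by a VEV. The gauge couplings distinguish families only through $P$. With real VEVs, every vertex joining quarks $f$ and $f'$ to a component of a gauge or Higgs multiplet therefore has the form

$$A\,\langle f|1-P|f'\rangle+A'\,\langle f|P|f'\rangle,\qquad A,\ A'\ \text{real}. \tag{2.7}$$

## III. Symmetries of the Higgs sector

### A. elimination of lepton flavor violation

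Consider a group of internal symmetries of the dimension-four terms which commutes with the gauge group. We require that it force $h_a=0$ while allowing three distinct, nonzero lepton masses. The cubic terms may either respect this group or break it softly.

The four scalar multiplets and their conjugates lie in inequivalent representations, so each symmetry acts on them by phases. Let $e^{i\theta}$ be the phase acquired by $\Phi\phi\phi'$, and let $\omega=e^{i\theta'}$ be the phase acquired by the product $\phi H$. The five operators in (2.3) then acquire the phases

$$\alpha_1:\ e^{i\theta},\qquad \alpha_2:\ e^{i\theta}\omega^{-1},\qquad b_1,\,b_2:\ \omega,\qquad c_1:\ \omega^2. \tag{3.1}$$

If $\psi\to U\psi$ and $H\to e^{i\theta_H}H$, invariance of the first term of (2.4) requires $Sh_sS^T=h_s$, where $S=e^{-i\theta_H/2}U^\dagger$. Thus $S$ commutes with $h_s^2$. Since the masses are distinct and nonzero, $S$ is diagonal with entries $s_i=\pm1$. Invariance of the second term then gives

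$$(\omega s_is_j-1)\,h_a^{ij}=0. \tag{3.2}$$

The coupling $h_a$ can be forbidden through the signs $s_i$, through $\omega$, or through both. The proposal of Ref. [3], $\phi\to-\phi$, has $\omega=-1$.

Once $h_a=0$, the three parities $\psi_i\to-\psi_i$ are symmetries of the Lagrangian and of the vacuum. They act on no scalar, so soft breaking in the potential does not affect them. They prevent $h_a$ from being regenerated. They also forbid $\mu\to3e$, $\mu\to e\gamma$, $\mu$–$e$ conversion, $\tau\to3\ell$ and $\tau\to\ell\gamma$ to all orders.

### B. Higgs sector CP violation

The possible potentials follow from (3.1). If $\omega\neq1$ for some element of the group, then $b_1=b_2=0$, and $\alpha_1$ and $\alpha_2$ cannot both be invariant. If $\omega^2\ne1$ for some element, then $c_1=0$ as well. The complete list is:

| values of $\omega$ | cubic terms | allowed couplings | irremovable phase |
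|---|---|---|---|
| $1$ only | any | include $b_1,b_2,c_1$ | $\arg(b_1b_2^*)$ |
| $\pm1$ | both present (soft breaking) | $\alpha_1,\alpha_2,c_1$ | $\arg(\alpha_1^2\alpha_2^{*2}c_1^*)$ |
| $\pm1$ | $\alpha_2$ only | $\alpha_2,c_1$ (model I) | none |
| $\pm1$ | $\alpha_1$ only | $\alpha_1,c_1$ (model II) | none |
| not all $\pm1$ | both present (soft breaking) | $\alpha_1,\alpha_2$ (model III) | none |

We have omitted potentials with fewer than two of the five couplings, since they have an extra $U(1)$ and hence a visible axion.

Model I is that of Ref. [3]. Model II follows from $(\phi,\phi')\to-(\phi,\phi')$. Model III follows from $\phi\to i\phi$, broken softly by $\alpha_1$, and is the familiar potential with two cubic terms [15]. In each case (2.6) extends the symmetry to the quarks without restricting their couplings.

The phases displayed in the first two rows are invariant under (3.1), so those potentials violate CP for generic couplings. The potential of Ref. [5] contains all five couplings of (2.3), like those of the first row.

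For the remaining rows, rephase the multiplets so that all four VEVs are real and positive. Now rotate this vacuum by the angles $\theta$ and $\theta'$. Since $V_0$ is invariant and $b_1=b_2=0$, the energy varies only through

$$2\,{\rm Re}\left[-\frac{uv_1v_2}{2\sqrt2}\,\alpha_1e^{i\theta}+\frac{uv_2v_3}{4}\,\alpha_2e^{i(\theta-\theta')}-\frac{v_1^2v_3^2}{4}\,c_1e^{2i\theta'}\right]. \tag{3.3}$$

Stationarity at $\theta=\theta'=0$ gives

$$\sqrt2\,uv_1v_2\,{\rm Im}\,\alpha_1=uv_2v_3\,{\rm Im}\,\alpha_2=-2v_1^2v_3^2\,{\rm Im}\,c_1. \tag{3.4}$$

In models I–III one of these three couplings is absent, so the other two are real. The potential, the VEVs and $h_s$ are then real in one and the same basis. In particular, the phase retained in Ref. [7], which uses the potential of model III, can be rotated away.

We have thus obtained our first result. *A symmetry that enforces $h_a=0$ guarantees CP conservation in the Higgs and lepton sectors if and only if $\omega$ is nontrivial and at most two of $\alpha_1$, $\alpha_2$ and $c_1$ are allowed. Explicit and spontaneous CP violation are then both absent.*

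We did not impose CP to reach this conclusion. A potential that is merely assumed real need not stay real under renormalization by quark loops [16]. Here the symmetry forbids counterterms for the absent couplings, and the phases of the two allowed couplings can always be removed.

### C. a stable vacuum

In models I and II one doublet appears in no cubic term, so some scalar masses are tied to the weak scale. Model III has no such restriction. An explicit example is

$$\begin{aligned}V={}&\kappa_1\left(\Phi^\dagger\Phi-\tfrac12u^2\right)^2+\kappa_2\left(\phi'^\dagger\phi'-\tfrac12v_2^2\right)^2+\kappa_3|\Phi^\dagger\phi'|^2\\&+m_\phi^2\left|\phi^*-\frac{\sqrt2v_1}{uv_2}\,\Phi\times\phi'\right|^2+m_6^2\left|H-\frac{v_3}{uv_2}\left(\Phi\phi'^T+\phi'\Phi^T\right)\right|^2,\end{aligned} \tag{3.5}$$

with positive coefficients and $|M|^2={\rm Tr}\,M^\dagger M$. Expanding the squares gives only terms of $V_0$ and the two cubic terms.

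The potential vanishes exactly when $\Phi$ and $\phi'$ are orthogonal with the stated norms and the last two squares are zero. These conditions fix $\phi$ and $H$, and $SU(3)$ acts transitively on orthonormal pairs. The global minimum is therefore (2.2), uniquely up to a gauge transformation. For comparable $v_k$, the couplings remain perturbative with $m_\phi$ and $m_6$ as large as $u$.

### D. the charged Higgs bosons

The only singly charged bosons with $L=0$ are $W^\pm$ and the three $\phi_k^\pm$. The mass matrix ${\cal M}^2$ of the scalars is real and annihilates $(v_1,v_2,v_3)$. We write

$$\frac{\phi_k^+}{v_k}=\frac1v\Big(G^++\sum_{a=1,2}\varsigma_k^aH_a^+\Big), \tag{3.6}$$

where the $\varsigma_k^a$ are real and the physical masses are $M_1\le M_2$. From (2.4) and (2.5), the couplings of $H_a^+$ are

$$-{\cal L}=\frac{\sqrt2}{v}H_a^+\left[\overline u\left(\Gamma^{d}_am_dP_R-m_u\Gamma^{u}_aP_L\right)d+\varsigma_3^a\,m_\ell\,\overline\nu P_R\ell\right]+{\rm h.c.}, \tag{3.7}$$

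$$\Gamma^{u}_a=\varsigma_2^aV+(\varsigma_1^a-\varsigma_2^a)\,n^un^{d\dagger},\qquad \Gamma^{d}_a=\varsigma_1^aV-(\varsigma_1^a-\varsigma_2^a)\,n^un^{d\dagger}. \tag{3.8}$$

Here $V_{ij}=\langle u_i|d_j\rangle$ is the CKM matrix, and $n^u_in_j^{d*}=\langle u_i|P|d_j\rangle$. The unit vector $n^d$ is arbitrary, and $n^u=Vn^d$.

The EDM will involve the products $\varsigma_3^a(\varsigma_1^a-\varsigma_2^a)$. Orthogonality of the mixing matrix gives

$$\sum_a\varsigma_k^a\varsigma_l^a=\frac{v^2\delta_{kl}}{v_k^2}-1,\qquad \sum_aM_a^2\,\varsigma_k^a\varsigma_l^a=\frac{v^2{\cal M}^2_{kl}}{v_kv_l}. \tag{3.9}$$

By the first relation, the two products sum to zero.

Because $b_1=b_2=0$, the entry ${\cal M}_{13}^2$ does not involve $u$. It equals $\lambda v_1v_3$, with $\lambda=-d_4/4-c_1$. The Goldstone condition then gives ${\cal M}^2_{23}v_2=-({\cal M}_{33}^2+\lambda v_1^2)v_3$. Using the second relation in (3.9), we obtain

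$$\sum_a\frac{\varsigma_3^a(\varsigma_1^a-\varsigma_2^a)}{s+M_a^2}=-\frac{v^2}{v_2^2}\,\frac{{\cal M}_{33}^2+\lambda(v_1^2+v_2^2)}{(s+M_1^2)(s+M_2^2)}. \tag{3.10}$$

Since $0\le{\cal M}_{33}^2\le M_2^2$, this sum is not enhanced at small $v_3$, even though the lepton Yukawa couplings grow as $1/v_3$.

## IV. Lepton electric dipole moments

From now on we work in models I–III. We define the EDM by ${\cal L}=-\frac i2d_\ell\,\overline\ell\,\sigma F\gamma_5\ell$, where $\sigma F=\sigma^{\mu\nu}F_{\mu\nu}$. We work to first order in $m_\ell$ and make no expansion in $v/u$.

### A. the contributing diagrams

By Section III B, a diagram without a quark loop conserves CP at any order. There is consequently no one-loop EDM. The two-loop diagrams built from dileptons, Higgs bosons and leptons alone also give none.

Reducible two-loop diagrams do not contribute either. One-loop quark tadpoles involve only flavor diagonal couplings, which conserve CP by (2.7). A complex two-loop correction to the lepton mass is removed by a chiral rotation, which leaves the tree-level photon vertex unchanged. Mixing of the external photon with a single neutral boson produces no dipole structure.

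This leaves irreducible vertex diagrams with one quark loop. Shrinking that loop to a point gives a one-loop graph, so exactly two internal boson lines end on it. The photon does not change flavor. The loop therefore contains only two flavors, $f$ and $f'$, and there are three cases.

1. If $f$ or $f'$ is exotic, it lies entirely in the range of $P$ or of $1-P$. Only one term of (2.7) survives.
2. If both are up-type, or both are down-type, then $\langle f|f'\rangle=\delta_{ff'}$. For $f=f'$ the vertices are real. For $f\ne f'$ they are all real multiples of $\langle f|P|f'\rangle$.
3. If $f=u_i$ and $f'=d_j$, the vertices contain two independent complex numbers, $V_{ij}$ and $n_i^un_j^{d*}$.

In the first two cases all the $f$–$f'$ vertices share one phase, which a rephasing of $f'$ removes. The boson mixing matrices are real, so these diagrams conserve CP. This disposes of every quark loop attached to a dilepton, a $Z'$, a neutral scalar or a scalar carrying lepton number.

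In the third case the two bosons are chosen from $W^\pm$, $G^\pm$ and $H_a^\pm$. A loop joining only $W$ and $G$ is proportional to $|V_{ij}|^2$ and conserves CP. A loop joining two scalars requires two lepton Yukawa vertices and a chirality flip, and is of order $m_\ell^3$. The complete two-loop EDM is therefore given by the diagrams with one $W$ and one $H_a^\pm$.

### B. the two-loop result

We evaluate these diagrams in the Appendix. They give ${\cal L}=-C\,\overline\ell\,\sigma FP_L\ell+{\rm h.c.}$, so that $d_\ell=-2\,{\rm Im}\,C$, with

$$\begin{aligned}C={}&\frac{3eg^2m_\ell}{512\pi^4v^2}\sum_{a,i,j}\varsigma_3^aV_{ij}^*\int_0^\infty\frac{s\,ds}{(s+M_W^2)(s+M_a^2)}\\&\times\int_0^1dx\,x\left(x-\tfrac13\right)\frac{(1+x)m_i^2(\Gamma^u_a)_{ij}+(1-x)m_j^2(\Gamma^d_a)_{ij}}{\Delta},\end{aligned} \tag{4.1}$$

$$\Delta=xm_i^2+(1-x)m_j^2+x(1-x)s.$$

Here $m_i$ and $m_j$ are up-type and down-type masses. As a check, for $\Gamma^{u,d}\propto V$ the magnetic anomaly $-4m_\ell\,{\rm Re}\,C/e$ reproduces Eq. (22) of Ref. [12], including its sign.

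By (3.8), the imaginary part of $C$ depends on the quark phases only through

$$J_{ij}={\rm Im}\left(V_{ij}^*\,n^u_i\,n_j^{d*}\right). \tag{4.2}$$

The relation $n^u=Vn^d$ implies

$$\sum_jJ_{ij}={\rm Im}\,|n_i^u|^2=0,\qquad \sum_iJ_{ij}={\rm Im}\,|n_j^d|^2=0. \tag{4.3}$$

There is thus a GIM cancellation on each quark line. In particular, the whole contribution vanishes when the down-type masses are neglected, which is consistent with the argument of Ref. [10].

The function that multiplies $J_{ij}$ in (4.1) is

$$K(m_i^2,m_j^2)=\int_0^1dx\,x\left(x-\tfrac13\right)\frac{(1+x)m_i^2-(1-x)m_j^2}{\Delta}. \tag{4.4}$$

By (4.3) we may replace it with $\hat K_{ij}=K(m_i^2,m_j^2)-K(m_i^2,0)-K(0,m_j^2)$. Combining denominators gives

$$\hat K_{ij}(s)=m_i^2m_j^2\int_0^1dx\,\frac{x-\frac13}{\Delta}\left[\frac{x^2}{m_j^2+xs}-\frac{1-x^2}{m_i^2+(1-x)s}\right]. \tag{4.5}$$

Summing over the two charged Higgs bosons with (3.10), we arrive at

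$$\boxed{\;d_\ell=\frac{3eg^2m_\ell}{256\pi^4}\,\frac{{\cal M}_{33}^2+\lambda(v_1^2+v_2^2)}{v_2^2}\sum_{ij}J_{ij}\int_0^\infty\frac{s\,\hat K_{ij}(s)\,ds}{(s+M_W^2)(s+M_1^2)(s+M_2^2)}\;} \tag{4.6}$$

This holds for all quark masses and mixings. It does not depend on the masses of the dileptons, the $Z'$, the exotic quarks or the neutral scalars. The moments scale as $d_e:d_\mu:d_\tau=m_e:m_\mu:m_\tau$, in contrast with the relation $d_\mu/d_\tau\approx-m_\tau/m_\mu$ found in Ref. [3] for $h_a\ne0$.

### C. an upper bound

We keep the leading term of (4.6) in the light quark masses, which is the top–bottom term. Up to logarithms, the omitted terms are smaller by $m_s^2/m_b^2$ or $m_{b,c}^2/M_W^2$.

Set $t=s/m_t^2$ and $L_b=\ln(m_t^2/m_b^2)$. The Appendix shows that $\hat K_{tb}=(m_b^2/m_t^2)\,I(t)$ at this order, where

$$I(t)=\frac{L_b-1+2\ln(1+t)}{3(1+t)^2}+\frac{3+5t}{3t^2(1+t)}-\frac{(1+t)\ln(1+t)}{t^3}. \tag{4.7}$$

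For $M_{1,2}\gg m_t$ this gives

$$d_\ell=\frac{3eg^2m_\ell\,m_b^2}{256\pi^4v_2^2}\,\frac{{\cal M}_{33}^2+\lambda(v_1^2+v_2^2)}{M_1^2M_2^2}\,J_{tb}\,f,\qquad f=\int_0^\infty\frac{t\,I(t)\,dt}{t+w}, \tag{4.8}$$

with $w=M_W^2/m_t^2$. The remaining integral is

$$\begin{aligned}f={}&\frac{(L_b-1)(1-w+w\ln w)}{3(1-w)^2}+\frac23\left[1-\frac{\ln w}{1-w}-w\,\frac{{\rm Li}_2(1-w)-1+w}{(1-w)^2}\right]\\&+\frac{\ln w-1}{w}+\frac{1-w}{w^2}\left[\frac{\pi^2}{6}-{\rm Li}_2(1-w)\right].\end{aligned} \tag{4.9}$$

Running masses $m_t=163$ GeV and $m_b=2.75$ GeV give $f=2.0$.

The Appendix also shows that $I(t)$ is positive apart from a tail of negligible weight. Finite $M_{1,2}$ can therefore only reduce the integral. To the order considered, the magnitude of (4.8) is an upper bound for all charged Higgs masses.

The invariant $J_{tb}$ is bounded by the CKM matrix alone. Substituting $n^u=Vn^d$, we have

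$$J_{tb}={\rm Im}\left[V_{tb}^*\,n_b^{d*}\left(V_{td}\,n^d_d+V_{ts}\,n^d_s\right)\right]. \tag{4.10}$$

The Cauchy–Schwarz inequality gives

$$|J_{tb}|\le|V_{tb}|\sqrt{1-|V_{tb}|^2}\;|n_b^d|\sqrt{1-|n_b^d|^2}\le\tfrac12|V_{tb}|\sqrt{1-|V_{tb}|^2}=0.021. \tag{4.11}$$

For real $V_{tb}$, equality holds when $n_b^d=1/\sqrt2$ and $(n_d^d,n_s^d)$ is an imaginary multiple of $(V_{td}^*,V_{ts}^*)$.

Numerically, $3eg^2m_e/(256\pi^4v^2)=8.5\times10^{-27}\,e$ cm. Using ${\cal M}_{33}^2\le M_2^2$, we find that for every choice of the quark Yukawa couplings

$$\boxed{\;|d_e|\le2.7\times10^{-33}\,e\ {\rm cm}\times\frac{v^2}{v_2^2}\left(1+\frac{|\lambda|v^2}{M_2^2}\right)\left(\frac{1\ {\rm TeV}}{M_1}\right)^2\;} \tag{4.12}$$

This lies below the limit (1.1) whenever

$$v_2M_1>(80\ {\rm GeV})^2\left(1+|\lambda|v^2/M_2^2\right)^{1/2}. \tag{4.13}$$

The result is simplest for the potential (3.5). Its charged Higgs mass terms are

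$$m_\phi^2\left|\phi_1^+-\frac{v_1}{v_2}\phi_2^+\right|^2+m_6^2\left|\phi_3^+-\frac{v_3}{v_2}\phi_2^+\right|^2. \tag{4.14}$$

Hence $\lambda=0$, ${\cal M}_{33}^2=m_6^2$ and $M_1^2M_2^2=m_\phi^2m_6^2v^2/v_2^2$. All VEV ratios cancel in (4.8), leaving

$$d_e=1.3\times10^{-31}\,J_{tb}\left(\frac{1\ {\rm TeV}}{m_\phi}\right)^2e\ {\rm cm}. \tag{4.15}$$

For $m_6\gg M_1\gg m_t$ and $v_3\ll v_2$, we have $M_1^2=m_\phi^2v^2/v_2^2$. Equation (4.15) with maximal $J_{tb}$ then saturates (4.12), so its coefficient cannot be lowered without further input.

Such input is available from $B$ physics. The products $n^d_dn_b^{d*}$ and $n^d_sn_b^{d*}$ in (4.10) are the flavor changing $Z'$ couplings studied in Ref. [17]. If both are smaller than $\epsilon$ in magnitude, then $|J_{tb}|\le0.05\,\epsilon$.

## V. Conclusion

The mechanism of Liu and Ng is considerably stronger than was originally claimed. In the three models identified here, the symmetry that forbids $h_a$ also makes the Higgs potential and its vacuum CP conserving. Single unit lepton flavor violation is absent to all orders, and the only source of lepton EDMs is quark mixing.

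The complete two-loop moment, to first order in $m_\ell$, is (4.6). Relative to a top quark loop with a large Higgs phase, it is suppressed by $|V_{ts}|m_b^2/m_t^2\sim10^{-5}$, up to a logarithm. With charged Higgs bosons at 1 TeV and $v_2$ of order $v$, it lies two to three orders of magnitude below the experimental limit even for maximal phases.

We have taken the neutrinos massless, but neutrino mixing is easily included. Singlet neutrinos have been added to this model before [18]. A coupling $y_\nu\overline N_R\psi\phi$ gives arbitrary Dirac masses and mixing, conserves $L$, and preserves every rephasing used in Section III. Its effects on the charged leptons are of order $y_\nu^2\sim10^{-24}$.

The bound (4.12) applies to the two-loop coefficient of the dipole operator. We have not computed QCD corrections or other three-loop terms, and the latter may dominate when $J_{tb}$ is very small. We have set the strong CP angle to zero. We have also not computed the CP-odd electron–nucleon interaction, which enters molecular experiments and is assumed absent in (1.1). Finally, the argument does not protect the neutron EDM, which arises at one loop [8]. Hadronic EDMs and $B$ mixing are therefore the natural places to look for the new phases of this model.

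## Appendix: Evaluating the two-loop diagram

We treat the photon as a constant background field, with $\pi_\mu=i\partial_\mu-eQA_\mu$, $e>0$ and metric $(+,-,-,-)$. We use the background covariant Landau gauge, in which $\pi\cdot W=0$ and the $W$ does not mix with the Goldstone boson at tree level. Apart from its Schwinger phase, a quark propagator to first order in $F$ is

$$S(p)=\frac{i(\slashed p+m)}{p^2-m^2}+\frac{ieQ}{4}\,\frac{\{\sigma F,\slashed p+m\}}{(p^2-m^2)^2}. \tag{A1}$$

The quark loop generates a term $W_\mu^-\Pi^\mu H_a^+$, with

$$i\Pi^\mu(k)=\frac{3g}{\sqrt2}V_{ij}^*\int\frac{d^4p}{(2\pi)^4}\,{\rm Tr}\left[\gamma^\mu P_L\,S_i(p+k)\,(y_RP_R-y_LP_L)\,S_j(p)\right]. \tag{A2}$$

Here $y_L=\sqrt2m_i(\Gamma_a^u)_{ij}/v$ and $y_R=\sqrt2m_j(\Gamma_a^d)_{ij}/v$. The two Schwinger phases combine into that of a particle of unit charge.

Define $F=F_L+F_R$ by $\sigma F_{L,R}=\sigma F\,P_{L,R}$, and write $(Fp)^\mu=F^{\mu\nu}p_\nu$. The required traces are

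$${\rm Tr}[\gamma^\mu P_L\,\sigma F\,\slashed p]=8i(F_Lp)^\mu,\qquad {\rm Tr}[\gamma^\mu P_L\,\slashed p\,\sigma F]=-8i(F_Rp)^\mu. \tag{A3}$$

Let $x$ be the Feynman parameter of the up-type line, and let $N=3gV_{ij}^*/(8\sqrt2\pi^2)$. With $\Delta$ evaluated at $s=-k^2$, we find

$$\Pi^\mu=k^\mu\Pi_0(k^2)+ieN\,(F_Lk)^\mu\int_0^1dx\,\frac{x(5x-1)m_iy_L+2x(1-x)m_jy_R}{3\Delta}+(F_R\ {\rm terms}), \tag{A4}$$

$$\Pi_0'(k^2)=-N\int_0^1dx\,x(1-x)\,\frac{xm_iy_L+(1-x)m_jy_R}{\Delta}. \tag{A5}$$

The only divergence is a constant in $\Pi_0$.

Because $[\pi_\mu,\pi_\nu]=-ieF_{\mu\nu}$, the operator $\pi^\mu\Pi_0(\pi^2)$ corresponds in momentum space to $k^\mu\Pi_0-ie(Fk)^\mu\Pi_0'$. This operator drops out by the gauge condition, and the divergence drops out with it. Subtracting it from (A4) leaves $ie(F_Lk)^\mu\Pi_L$ plus an $F_R$ term, where

$$\Pi_L(k^2)=N\int_0^1dx\,x\left(x-\tfrac13\right)\frac{(1+x)m_iy_L+(1-x)m_jy_R}{\Delta}. \tag{A6}$$

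The remainder is already linear in $F$ and transverse to $k$. The outer loop may therefore be closed with free propagators and zero external momentum. With $y_\ell=\sqrt2\varsigma_3^am_\ell/v$, it gives

$${\cal L}=\frac{eg\,y_\ell}{\sqrt2}\int\frac{d^4k}{(2\pi)^4}\,\frac{\overline\ell\,\slashed k\gamma_\mu P_L\ell\;(F_Lk)^\mu\,\Pi_L(k^2)}{k^2(k^2-M_W^2)(k^2-M_a^2)}+{\rm h.c.} \tag{A7}$$

Angular averaging replaces $\slashed k\gamma_\mu(F_Lk)^\mu$ with $\frac i4k^2\sigma F_L$. The $F_R$ term vanishes because $\sigma F_RP_L=0$. A Wick rotation then yields (4.1).

We next expand (4.5) for small $m_b$. Let $\xi=1+(1-x)t$, so that $\Delta=m_t^2x\xi+(1-x)m_b^2$. We may set $m_b=0$ inside the integral except near $x=0$ in the second term, where $m_b$ cuts off a logarithm. Separating that logarithm gives

$$I(t)=\frac{L_b+\ln(1+t)}{3(1+t)^2}+\int_0^1dx\left[\frac{x-\frac13}{t\,\xi}-\frac{1-x^2+\frac x3}{\xi^2}+\frac1{3x}\left(\frac1{\xi^2}-\frac1{(1+t)^2}\right)\right]. \tag{A8}$$

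These integrals are elementary and give (4.7). The substitution $y=1/(1+t)$ then leads to (4.9).

To control the sign of $I$, write (4.7) as

$$I(t)=\frac{L_b-1+2\ln(1+t)}{3(1+t)^2}+\frac1{6t(1+t)}-\frac1{1+t}\int_0^1\frac{(1-z)^2\,dz}{1+zt}. \tag{A9}$$

The identity $(1+t)/(1+zt)=1+(1-z)t/(1+zt)$ shows that the last integral is at most $[\frac13+\ln(1+t)]/(1+t)$. Therefore

$$I(t)\ge\frac{L_b-2-\ln(1+t)}{3(1+t)^2}. \tag{A10}$$

The negative part of $I$ integrates to at most $\frac13\exp(2-L_b)\approx2.5\,m_b^2/m_t^2$. It follows that

$$\int_0^\infty\frac{t\,|I(t)|\,dt}{t+w}=f+O(m_b^2/m_t^2). \tag{A11}$$

Together with $(s+M_a^2)^{-1}\le M_a^{-2}$, this establishes (4.12) for all charged Higgs masses.
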